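\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stationary measures for degenerately damped fluid models\\ via Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}
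\maketitle

\begin{abstract}
We study stochastic differential equations whose quadratic nonlinearity preserves energy and volume and whose linear damping $-Ax$ has a kernel. We prove that if no stationary measure exists, then $\ker A$ carries an invariant measure of the conservative dynamics along which the linearized flow obeys explicit inequalities. No hyperbolicity is assumed, and the criterion applies even when $\ker A$ contains stable equilibria.

The main application is to the Galerkin Navier-Stokes equations in three and two dimensions, with viscosity removed from an arbitrarily large range of low modes. If the damped modes carry fluctuation-dissipation noise at any positive temperature, then for every forcing there is a unique stationary measure once the truncation is large enough. For weak forcing it suffices to damp the two outermost layers of modes. We also treat Lorenz-96 with half of the modes undamped and arbitrary full-rank noise.
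\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

In a turbulent fluid, energy is injected at large scales and removed by viscosity at small ones. Between the two lies an inertial range in which only the nonlinearity matters. One way to isolate this mechanism, suggested in \cite{Majda16,EHS17}, is to remove the damping from the large scales altogether and ask whether the randomly forced system still has a statistically steady state. Bedrossian and Liss \cite{BL} developed a finite-dimensional theory for this question. For the motivating model, the Galerkin truncation of the Navier-Stokes equations, they proved existence in two dimensions with four undamped degrees of freedom. We know of no earlier result in three dimensions with an undamped range of scales.

We consider, for $x_t\in\R^n$,
\begin{equation}\label{eq:SDE}
dx_t=B(x_t,x_t)\,dt-Ax_t\,dt+\sigma\,dW_t .
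\end{equation}
Here $W_t$ is a standard Brownian motion in $\R^n$, $\sigma\in\R^{n\times n}$, and $A\neq0$ is symmetric and positive semi-definite. The bilinear map $B$ satisfies
\begin{equation}\label{eq:B}
x\cdot B(x,x)=0,\qquad \dv_x B(x,x)=0,
\end{equation}
as it does for Galerkin Euler, Lorenz-96 and the usual shell models. Solutions are global by the energy estimate. We write $Q=\sigma\sigma^\top$, denote the generator by
\[
\Lc=\tfrac12Q:\nabla^2+(B(x,x)-Ax)\cdot\nabla ,
\]
and denote the Markov semigroup by $\Pt_t$. Stationary measures are always probability measures.

At high energy \eqref{eq:SDE} is dominated by the \emph{conservative dynamics} $\dot x=B(x,x)$, whose flow we call $\Phi^t$. Its linearization $U_t(x)=D\Phi^t(x)$ solves
\[
\tfrac{d}{dt}U_t(x)=L_{\Phi^t(x)}U_t(x),\qquad L_xv=B(x,v)+B(v,x).
\]
The energy balance bounds the time average of $x_t\cdot Ax_t$. Hence energy can accumulate only in the directions of the compact invariant set
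\[
\Nc=\{z\in\mathbb S^{n-1}:A\Phi^t(z)=0\text{ for all }t\in\R\}.
\]
The results of \cite{BL,BBCL,FGHH21,Williamson} require $\Nc$ to be empty or unstable, and their proofs follow the process as it leaves a neighborhood of $\Nc$. For fluids this strategy meets two obstacles. In three dimensions $\Nc$ contains every Beltrami field supported on the undamped modes, and the stability of these fields is not understood. In two dimensions $\Nc$ contains Lyapunov stable equilibria as soon as the lowest shell is undamped.

We use instead a second a priori estimate, the balance of entropy. The drift in \eqref{eq:SDE} contracts volume at the constant rate $\tr A$, whatever the size of $B$. This bounds the Fisher information of a stationary density, so the density cannot vary on scales much smaller than one. The energy balance confines the same density to a neighborhood of $\ker A$ of width one. At high energy the density is also nearly invariant under $\Phi^t$. These three facts are compatible only if $U_t$ distorts the unit ball by a limited amount. Making this quantitative gives a criterion for existence that does not require instability.

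\subsection{Main results}

We write $\brak x=(1+|x|^2)^{1/2}$. For a matrix $S$, $\|S\|$ is the operator norm, $\|S\|_1=\tr(S^\top S)^{1/2}$ is the trace norm, and $S^{-\top}=(S^\top)^{-1}$. Some of the results concern noise of the form
\begin{equation}\label{eq:FDT}
Q=2TA+F,\qquad T>0,\quad F=F^\top\ge0,\qquad \eps:=\tfrac12\tr F .
\end{equation}
The term $2TA$ is the noise which the fluctuation-dissipation relation attaches to the damping at temperature $T$. It does not act on $\ker A$. The matrix $F$ is the covariance of an arbitrary external forcing, and $\eps$ is the power of that forcing.

All of our existence results come from the following theorem.

\begin{theorem}\label{thm:main}
Let $p\ge0$, and assume that $\sigma$ is invertible if $p>0$. Suppose that \eqref{eq:SDE} has no stationary measure $\mu$ with $\brak x^p\in L^1(d\mu)$. Then there is a $\Phi^t$-invariant probability measure $\lambda$ on $\Nc$ such that for all $t\in\R$,
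\begin{equation}\label{eq:first}
\int\|A^{1/2}U_t\sigma\|_1\,d\lambda\le\big(\tr A\,(\tr Q+p\|Q\|)\big)^{1/2}.
\end{equation}
If \eqref{eq:FDT} holds and $\eps_p=\eps+\frac p2\|Q\|$, then also
\begin{equation}\label{eq:second}
\int\|A^{1/2}(U_t-U_t^{-\top})A^{1/2}\|_1\,d\lambda\le\frac2T\big(\eps_p(T\tr A+\eps_p)\big)^{1/2}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:first} rules out any growth of the linearized flow that is visible in the damped modes, however slow it is.

\begin{theorem}\label{thm:unstable}
Suppose that every $\Phi^t$-recurrent point $z\in\Nc$ satisfies
\begin{equation}\label{eq:growth}
\lim_{\tau\to\infty}\frac1{2\tau}\int_{-\tau}^{\tau}\|AU_t(z)\sigma\|\,dt=\infty .
\end{equation}
Then there is a stationary measure. If $\sigma$ is invertible, it is unique and has finite moments of all orders. At an equilibrium $z$, condition \eqref{eq:growth} holds as soon as $\sup_{t\in\R}\|Ae^{tL_z}\sigma\|=\infty$.
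\end{theorem}

\begin{remark}\label{rem:BL}
Bedrossian and Liss asked whether their criteria for transverse regions and for unstable equilibria can be merged. Theorem~\ref{thm:unstable} does this under \eqref{eq:B}. For divergence-free $B$ and invertible $\sigma$ it contains \cite[Theorems 1.1, 1.2, 1.3 and 1.6]{BL}. It needs neither the cancellation condition nor the uniform Jordan form assumed there, and it upgrades the moments $p<1/3$ and $p<2/3$ to all $p$.
\end{remark}

Inequality \eqref{eq:second} applies to stable trajectories too. It says that when $\eps/T$ is small, energy can accumulate only where the linearized flow looks orthogonal from the damped modes. A simple algebraic condition excludes this.

\begin{theorem}\label{thm:thermal}
Suppose that
\begin{equation}\label{eq:span}
\Ran A+\operatorname{span}\{B(v,v):v\in\Ran A\}=\R^n .
\end{equation}
There is $c=c(A,B)>0$ such that if \eqref{eq:FDT} holds with $\eps\le cT$, then there is a unique stationary measure. It has a smooth density and full support.
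\end{theorem}

We now state our main application. Let $d\in\{2,3\}$ and give $(\R/2\pi\Z)^d$ its normalized volume. Let $H_N$ be the space of real, divergence-free vector fields with Fourier support in $\{0<|k|_\infty\le N\}$, and let $P_N$ be the $L^2$-orthogonal projection onto $H_N$. For integers $1\le M\le N-2$ and $\nu>0$, let $A$ be the Fourier multiplier that equals $\nu|k|^2$ for $|k|_\infty>M$ and vanishes for $|k|_\infty\le M$. Thus $\ker A=H_M$. With independent standard Brownian motions $W,W'$ in $H_N$, consider
\begin{equation}\label{eq:NS}
du+\big(P_N(u\cdot\nabla u)+Au\big)\,dt=(2TA)^{1/2}dW_t+F^{1/2}dW'_t .
\end{equation}
This is the truncated Landau-Lifshitz-Navier-Stokes system \cite{LL,BGME22}, with both the viscosity and the thermal noise removed from the modes $|k|_\infty\le M$.

\begin{theorem}\label{thm:NS}
Let $d\in\{2,3\}$ and $\nu,T>0$, and let $F\ge0$ be arbitrary, with $\eps=\frac12\tr F$.
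\begin{enumerate}[label=(\roman*)]
\item For every $M$ there are $c_M>0$ and $N_M$, depending only on $M$, such that if $N\ge N_M$ and
\[
\eps\le c_M\,\nu TN^{d+2},
\]
then \eqref{eq:NS} has a unique stationary measure. It has finite mean energy if $2TA+F$ is invertible.
\item For every $N\ge3$ and $M\le N-2$ there is $c_{M,N}>0$ such that \eqref{eq:NS} has a unique stationary measure whenever $\eps\le c_{M,N}\,\nu T$.
\item Let $d=2$ and let $F$ act only on the modes $|k|\le M$. There is an absolute constant $C$ such that \eqref{eq:NS} has no stationary measure if $\eps\ge C\nu TN^6$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is not a small forcing result. For any undamped range, any viscosity, any power $\eps$ and any $T>0$, it applies to all large $N$. One may even let $T$ vanish like $N^{-d-2}$. The thermal noise then has power comparable to $\eps$, but its variance in $H^{-1}$ is $O(N^{-2})$. Part (iii) shows that in two dimensions it cannot be dropped.
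\end{remark}

\begin{remark}\label{rem:sparse}
In part (ii) the undamped range may fill all but the two outermost layers of modes. The same proof works when a suitable set of only $O(N^{d/2})$ wavevectors is damped; see Section~\ref{sec:NSspan}.
\end{remark}

These stationary states carry a constant energy flux across the undamped scales that lie beyond the forcing.

\begin{corollary}\label{cor:flux}
Let $u_t$ be a stationary solution of \eqref{eq:NS} and let $K\le M$. Then, in probability,
\[
\lim_{t\to\infty}\frac1t\int_0^t\brak{P_Ku_s,u_s\cdot\nabla u_s}_{L^2}\,ds=\tfrac12\tr(P_KF).
\]
In particular, if $F$ acts only on $H_{K_0}$, the flux equals $\eps$ for all $K_0\le K\le M$.
\end{corollary}

Our last application needs no relation between the noise and the damping. The Lorenz-96 nonlinearity is $B_j(x,x)=(x_{j+1}-x_{j-2})x_{j-1}$, with $j\in\Z/n\Z$. Existence was proved in \cite{BL} when two modes are undamped.

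\begin{theorem}\label{thm:L96}
Consider Lorenz-96 with $A=\operatorname{diag}(a_j)$ and $\sigma$ invertible.
\begin{enumerate}[label=(\roman*)]
\item If $n\ge4$ is even and $a_j>0$ for all even $j$, then there is a unique stationary measure, and it has finite moments of all orders.
\item If $n=6$ and $a_j=0$ for $j\notin\{1,4\}$, then there is no stationary measure. In particular, a single damped mode does not suffice in every dimension.
\end{enumerate}
\end{theorem}

\subsection{Discussion and related work}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:Fisher}. We add a small amount of damping to every mode, assume that the resulting stationary measures escape to infinity as it is removed, and take for $\lambda$ their limiting distribution of directions. The bound \eqref{eq:first} is then a form of the Cram\'er-Rao inequality. The bound \eqref{eq:second} is a quantitative form of Onsager reciprocity \cite{Onsager}: one time correlation is computed both forward and backward along the flow. We never approximate a trajectory for longer than a fixed number of turnover times. This is why the geometry of $\Nc$ plays no role.

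The closest works are \cite{BL} and its sequel by Bedrossian, Blumenthal, Callis and Liss \cite{BBCL}. The latter treats generic nonlinearities with $\dim\ker A<2n/3$ and hypoelliptic noise, in which case $\Nc$ consists of hyperbolic equilibria. That result is complementary to ours and does not address a given fluid model. Herzog and Mattingly \cite{HM24} proved existence with very few damped modes for random splittings of Lorenz-96 and of Galerkin Euler in two dimensions. Lyapunov function constructions appear in \cite{FGHH21,Williamson}. Euler flows with finitely many Fourier modes were classified in \cite{EHS17} in two dimensions and in \cite{KY} in three. Our proof does not need this classification.

The identity relating Fisher information to volume contraction is well known; see \cite{BR95} for the underlying estimate and \cite{EPR99} for entropy production in driven Hamiltonian systems. Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS22} used it, for this class of equations, to bound Lyapunov exponents from below. What appears to be new is its use at infinite energy to construct the stationary measure. The computation in Section~\ref{sec:NSspan} is the standard one for hypoellipticity of Galerkin systems \cite{Romito}. Theorem~\ref{thm:NS}(iii) is Fj\o rtoft's argument \cite{Fjortoft}. Theorem~\ref{thm:L96}(ii) rests on an extra quadratic invariant; see \cite{KE} for invariants of small systems of this type.

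Several questions remain open. We do not know whether Theorem~\ref{thm:NS} holds with $T=0$ in three dimensions. Our method gives no bound on the energy that is uniform in $N$, and no rate of convergence. We also do not know whether one damped mode suffices for Lorenz-96 when $n$ is large.

\section{Fisher information near $\ker A$}\label{sec:Fisher}

In this section we prove Theorem~\ref{thm:main}, and we assume its hypotheses throughout. If \eqref{eq:FDT} is not assumed we set $T=1$. Let
\[
m=\tfrac12(\tr Q+p\|Q\|).
\]
Fix a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. We often use that $B(x,x)\cdot\nabla$ annihilates radial functions.

\subsection{Balance laws for fully damped approximations}

For $\delta\in(0,1]$ let $A_\delta=A+\delta I$ and $Q_\delta=Q+2T\delta I$. Let $\Lc_\delta$ and $\Pt_t^\delta$ be the corresponding generator and semigroup. This diffusion is elliptic and fully damped. It therefore has a stationary measure $\mu_\delta$ with all moments and with a smooth positive density $\rho_\delta$. By a cutoff argument, $\int\Lc_\delta f\,d\mu_\delta=0$ whenever $f$ and its first two derivatives grow polynomially. Define
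\[
w=\brak x^p,\qquad Z_\delta=\int w\,d\mu_\delta,\qquad\tilde\mu_\delta=Z_\delta^{-1}w\,\mu_\delta,\qquad s_\delta=\nabla\log(w\rho_\delta),
\]
and let $\E_\delta$ denote integration against $\tilde\mu_\delta$.

\begin{lemma}\label{lem:balance}
As $\delta\to0$, we have $\tilde\mu_\delta(|x|\le R)\to0$ for every $R$, and
\begin{equation}\label{eq:balance}
\limsup\E_\delta[x\cdot A_\delta x]\le m,\qquad\limsup\E_\delta[s_\delta\cdot Q_\delta s_\delta]\le2\tr A .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1} (escape of mass). Suppose that $\tilde\mu_\delta(|x|\le R)$ is bounded below along a sequence $\delta\to0$. Along that sequence $Z_\delta$ is bounded above and $\mu_\delta(|x|\le R)$ is bounded below. Hence a subsequence of $\mu_\delta$ converges vaguely to a finite measure $\mu\ne0$ with $\int w\,d\mu<\infty$.

Let $0\le f\in C_c(\R^n)$. The energy estimate and the local Lipschitz property of the drift give $\Pt_t^\delta f\to\Pt_tf$ locally uniformly. So for every $r>0$,
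\[
\int f\,d\mu=\lim\int\Pt_t^\delta f\,d\mu_\delta\ge\int\chi(|x|/r)\,\Pt_tf\,d\mu .
\]
Thus $\Pt_t^*\mu\le\mu$. The two measures have the same mass, so they are equal. Normalizing $\mu$ contradicts the hypothesis of Theorem~\ref{thm:main}.

\textbf{Step 2} (energy). The first bound in \eqref{eq:balance} follows by integrating against $\mu_\delta$ the identity
\[
\Lc_\delta\frac{\brak x^{p+2}}{p+2}=w\Big(-x\cdot A_\delta x+\tfrac12\tr Q_\delta+\frac p2\,\frac{x\cdot Q_\delta x}{\brak x^2}\Big).
\]

\textbf{Step 3} (entropy). Write $\rho=\rho_\delta$. The drift has divergence $-\tr A_\delta$ and $\Lc_\delta^*\rho=0$, so the chain rule gives
\begin{equation}\label{eq:entropy}
\Lc_\delta^*(\rho\log\rho)=\tfrac12\rho\,\nabla\log\rho\cdot Q_\delta\nabla\log\rho-\rho\tr A_\delta .
\end{equation}
By Lemma~\ref{lem:Nash}, $\rho$ is bounded. Distinguishing whether or not $\rho\ge\brak x^{-2(n+p+1)}$, we find
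\begin{equation}\label{eq:logbound}
\rho|\log\rho|\le C\rho\,(1+\log\brak x)+C\brak x^{-n-p-1}.
\end{equation}
The constant is independent of $\delta$ when $\sigma$ is invertible. Test \eqref{eq:entropy} against the radial function $w_R=w\chi(|x|/R)$. Since $|\Lc_\delta w_R|\le Cw$, the bound \eqref{eq:logbound} allows us to let $R\to\infty$. We obtain
\begin{equation}\label{eq:Fisher}
\tfrac12\E_\delta[\nabla\log\rho\cdot Q_\delta\nabla\log\rho]\le\tr A_\delta+Z_\delta^{-1}\int\rho\,|\log\rho|\,|\Lc_\delta w|\,dx .
\end{equation}

If $p=0$ the last term vanishes and we are done. If $p>0$, then $\sigma$ is invertible and $|\Lc_\delta w|\le Cw\brak x^{-2}(1+x\cdot A_\delta x)$. By \eqref{eq:logbound}, the last term of \eqref{eq:Fisher} is at most
\[
C\,\E_\delta\Big[(1+x\cdot A_\delta x)\frac{1+\log\brak x}{\brak x^2}\Big]+CZ_\delta^{-1}.
\]
The expectation tends to zero by Steps 1 and 2, and $Z_\delta^{-1}=\E_\delta[1/w]\to0$ by Step 1. Finally, $s_\delta-\nabla\log\rho=px/\brak x^2$ tends to zero in $L^2(\tilde\mu_\delta)$.
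\end{proof}

For small $\delta$ the lemma shows that $s_\delta\in L^2(\tilde\mu_\delta)$. Hence every $C^1$ vector field $X$ with bounded derivative satisfies
\begin{equation}\label{eq:ibp}
\E_\delta[s_\delta\cdot X]=-\E_\delta[\dv X].
\end{equation}

\subsection{The high-energy limit}

Let $\hat x=x/\brak x$. We measure time in turnover times by using the flow $\Psi^t$ of the vector field $V(x)=B(x,x)/\brak x$. Since $\Phi^t$ preserves $|x|$ and $\Phi^t(cx)=c\,\Phi^{ct}(x)$,
\begin{equation}\label{eq:Psi}
\Psi^t(x)=\brak x\Phi^t(\hat x),\qquad\widehat{\Psi^t(x)}=\Phi^t(\hat x).
\end{equation}
The first and second derivatives of $V$ are bounded. The same is therefore true of $\Psi^t$, locally uniformly in $t$. Let $C_b^2$ be the space of bounded functions with bounded, continuous first and second derivatives.

\begin{lemma}\label{lem:invariance}
For $\varphi\in C_b^2$ and $t\in\R$, we have $\E_\delta[\varphi\circ\Psi^t]-\E_\delta[\varphi]\to0$ as $\delta\to0$.
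\end{lemma}

\begin{proof}
Apply stationarity of $\mu_\delta$ to $\brak x^{p-1}\varphi$. The term containing $B$ is $wV\cdot\nabla\varphi$. Estimating the other terms gives
\[
|\E_\delta[V\cdot\nabla\varphi]|\le C\|\varphi\|_{C_b^2}\,\E_\delta\Big[\frac{1+|A_\delta x|}{\brak x}\Big].
\]
The last expectation tends to zero by Lemma~\ref{lem:balance} and Cauchy-Schwarz. Now apply this bound to $\varphi\circ\Psi^\tau$ and integrate $\frac d{d\tau}\varphi\circ\Psi^\tau=V\cdot\nabla(\varphi\circ\Psi^\tau)$ from $0$ to $t$.
\end{proof}

Pass to a sequence $\delta\to0$ along which the law of $\hat x$ under $\tilde\mu_\delta$ converges weakly to a probability measure $\lambda$. By Lemma~\ref{lem:balance}, $\lambda$ is supported in $\mathbb S^{n-1}\cap\ker A$. By Lemma~\ref{lem:invariance} and \eqref{eq:Psi}, it is $\Phi^t$-invariant. Hence it is supported in $\Nc$. All limits below are taken along this sequence. Set
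\[
y=A^{1/2}x,\qquad y_t=A^{1/2}\Psi^t(x),\qquad\kappa_R(y)=\chi(|y|/R)\,y .
\]

\begin{lemma}\label{lem:key}
Let $t\in\R$ and $S\in\R^{n\times n}$, and let $G:\R^n\to\R^{n\times n}$ be smooth with $\|G\|\le1$. For $R\ge1$ define $f_R(x)=G(\hat x)^\top\kappa_R(y_t)$. Then $\limsup\E_\delta|f_R|^2\le m$ and, with $C$ independent of $R$,
\[
\limsup\Big|\E_\delta[s_\delta\cdot Sf_R]+\int\tr(G^\top A^{1/2}U_tS)\,d\lambda\Big|\le CR^{-2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}, a $C_b^2$ function of $y_t$ has asymptotically the same mean as the same function of $y$. Together with \eqref{eq:balance} this gives the first claim, as well as
\begin{equation}\label{eq:tail}
\limsup\tilde\mu_\delta(|y_t|>R)\le4mR^{-2}.
\end{equation}
Differentiating \eqref{eq:Psi}, we get $D\Psi^t(x)=J(\hat x)$, where
\[
J(z)=U_t(z)+\big(\Phi^t(z)-U_t(z)z\big)z^\top .
\]
If $z\in\Nc$, then $A\Phi^t(cz)=0$ for all $c$, and differentiating at $c=1$ gives $AU_t(z)z=0$. Hence $A^{1/2}J=A^{1/2}U_t$ on $\Nc$. Since the derivative of $\hat x$ is $O(\brak x^{-1})$,
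\[
\dv(Sf_R)=\tr\big(G(\hat x)^\top D\kappa_R(y_t)A^{1/2}J(\hat x)S\big)+O(R\brak x^{-1}).
\]
The mean of the error term tends to zero. The matrix $D\kappa_R(y_t)$ is bounded uniformly in $R$ and equals $I$ when $|y_t|\le R$. The claim follows from \eqref{eq:ibp}, \eqref{eq:tail} and the definition of $\lambda$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}

We use the following duality. If $H(z)$ is a smooth matrix function and $\eta>0$, then $G=H(H^\top H+\eta I)^{-1/2}$ is smooth, $\|G\|\le1$, and $\tr(G^\top H)$ increases to $\|H\|_1$ as $\eta\downarrow0$. To bound $\int\|H\|_1d\lambda$ it is therefore enough to bound $\int\tr(G^\top H)\,d\lambda$ for all $G$ as in Lemma~\ref{lem:key}.

\textbf{Step 1} (proof of \eqref{eq:first}). Take $S=\sigma$ in Lemma~\ref{lem:key}. We have $|\sigma^\top s_\delta|^2\le s_\delta\cdot Q_\delta s_\delta$, so Cauchy-Schwarz and \eqref{eq:balance} give
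\[
\int\tr(G^\top A^{1/2}U_t\sigma)\,d\lambda\le(2m\tr A)^{1/2}+CR^{-2}.
\]
Letting $R\to\infty$ proves \eqref{eq:first}.

\textbf{Step 2} (the damped modes are nearly Gaussian). Assume \eqref{eq:FDT}, so that $m=T\tr A+\eps_p$ and $2TA\le Q_\delta$. Let $g_\delta=TA^{1/2}s_\delta+y$. By \eqref{eq:ibp} with $X=Ax$, and then by \eqref{eq:balance},
\[
\limsup\E_\delta|g_\delta|^2=\limsup\big(T^2\E_\delta[s_\delta\cdot As_\delta]-2T\tr A+\E_\delta|y|^2\big)\le\eps_p .
\]
Write $y\cdot f_R=g_\delta\cdot f_R-Ts_\delta\cdot A^{1/2}f_R$ and use Lemma~\ref{lem:key} with $S=A^{1/2}$. This yields
\begin{equation}\label{eq:forward}
\limsup\Big|\E_\delta[\kappa_R(y_t)\cdot G(\hat x)y]-T\int\tr(G^\top A^{1/2}U_tA^{1/2})\,d\lambda\Big|\le(\eps_pm)^{1/2}+CR^{-2}.
\end{equation}
Now apply \eqref{eq:forward} with $-t$ in place of $t$ and with $(G\circ\Phi^{-t})^\top$ in place of $G$. Since $\lambda$ is invariant and $U_{-t}(\Phi^tz)=U_t(z)^{-1}$, we get
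\begin{equation}\label{eq:backward}
\limsup\Big|\E_\delta[y\cdot G(\Phi^{-t}\hat x)\kappa_R(y_{-t})]-T\int\tr(G^\top A^{1/2}U_t^{-\top}A^{1/2})\,d\lambda\Big|\le(\eps_pm)^{1/2}+CR^{-2}.
\end{equation}

\textbf{Step 3} (reciprocity). By \eqref{eq:tail}, along a further subsequence the triple $(\hat x,y,y_t)$ converges in law to some $(z,Y,Y')$. Here $Y$ and $Y'$ have the same law, and $\E|Y|^2\le m$. Composing the triple $(\Phi^{-t}\hat x,y_{-t},y)$ with $\Psi^t$ gives $(\hat x,y,y_t)$. By Lemma~\ref{lem:invariance}, the two triples have the same limit in law.

Since $y$ is bounded in $L^2(\tilde\mu_\delta)$ and $\kappa_R$ is bounded, the integrands in \eqref{eq:forward} and \eqref{eq:backward} are uniformly integrable. Their means converge to
\[
\E[\kappa_R(Y')\cdot G(z)Y]\qquad\text{and}\qquad\E[Y'\cdot G(z)\kappa_R(Y)],
\]
respectively. As $R\to\infty$, both tend to $\E[Y'\cdot G(z)Y]$ by dominated convergence. Subtracting \eqref{eq:backward} from \eqref{eq:forward}, we conclude that
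\[
T\int\tr\big(G^\top A^{1/2}(U_t-U_t^{-\top})A^{1/2}\big)\,d\lambda\le2(\eps_pm)^{1/2}.
\]
This proves \eqref{eq:second}.\qed

\section{Unstable trajectories in the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Take $p=0$, or any $p\ge0$ if $\sigma$ is invertible. Suppose that no stationary measure has a finite moment of order $p$, and let $\lambda$ be given by Theorem~\ref{thm:main}. By \eqref{eq:first}, $\int\|AU_t\sigma\|\,d\lambda$ is bounded uniformly in $t$. On the other hand, $\lambda$-almost every point is recurrent, by Poincar\'e's theorem. So \eqref{eq:growth} and Fatou's lemma show that the averages of this integral over $[-\tau,\tau]$ diverge, a contradiction. For invertible $\sigma$ the process is strong Feller and irreducible, and uniqueness follows from the Doob-Khasminskii theorem \cite{DPZ96}.

Now let $z$ be an equilibrium, so that $U_t(z)=e^{tL_z}$. Suppose that $Ae^{tL_z}\sigma$ is unbounded, say as $t\to+\infty$. By the Jordan form,
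\[
Ae^{tL_z}\sigma=t^je^{at}\big(\Theta(t)+o(1)\big),
\]
where $a\ge0$, $j\ge0$, $(a,j)\neq(0,0)$, and $\Theta$ is a nonzero matrix-valued trigonometric polynomial. The almost periodic function $\|\Theta\|$ has positive mean. Integrating over $[\tau/2,\tau]$ gives \eqref{eq:growth}.
\end{proof}

We next verify Remark~\ref{rem:BL}. The hypothesis of \cite[Theorem 1.1]{BL} makes $\Nc$ empty. In \cite[Theorems 1.2 and 1.3]{BL}, $\ker A$ consists of equilibria, so $L_z$ vanishes on $\ker A$ for $z\in\ker A$. If $\Pi$ is the orthogonal projection onto $\Ran A$, it follows that $\Pi e^{tL_z}=e^{t\Pi L_z\Pi}\Pi$, and this is assumed there to be unbounded. In \cite[Theorem 1.6]{BL}, after a rotation and a rescaling, $B(x,x)=(x_1x_3,-x_2x_3,x_2^2-x_1^2)$ and $\ker A=\{x_2=0\}$. The recurrent points of $\Nc$ are $\pm e_3$, where the damped coordinate of the linearized flow evolves like $e^{\mp t}$.

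\section{Stable trajectories in the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:thermal}]
\textbf{Step 1} (existence). Polarizing $x\cdot B(x,x)=0$ gives $v\cdot L_zv=-z\cdot B(v,v)$. A point $z\in\Nc$ is nonzero and orthogonal to $\Ran A$. By \eqref{eq:span} there is $v\in\Ran A$ with $z\cdot B(v,v)\ne0$. Hence $\|A^{1/2}(L_z+L_z^\top)A^{1/2}\|_1$ is positive on $\Nc$, and by compactness it is bounded below there. Uniformly on the unit sphere,
\[
U_t-U_t^{-\top}=t(L_z+L_z^\top)+O(t^2).
\]
So for one small $t>0$, the integrand in \eqref{eq:second} is at least some $c_0>0$ everywhere on $\Nc$. If there is no stationary measure, \eqref{eq:second} with $p=0$ gives
\begin{equation}\label{eq:threshold}
c_0^2\le4\,\frac\eps T\Big(\tr A+\frac\eps T\Big).
\end{equation}
This fails when $\eps/T$ is small.

\textbf{Step 2} (uniqueness). By \eqref{eq:FDT}, $\Ran A\subset\Ran\sigma$. Bracketing the drift twice with a constant field $v\in\Ran A$ produces the constant field $2B(v,v)$. Thus \eqref{eq:span} implies the parabolic H\"ormander condition. By \cite{Hormander}, transition densities and stationary densities are smooth, and $\Pt_t$ is strong Feller.

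Because $\Ran A\subset\Ran\sigma$, the control systems $\dot x=B(x,x)-Ax+\sigma h$ and $\dot x=B(x,x)+\sigma h$ have the same trajectories. We use the following theorem of Bonnard \cite{Bonnard}; see also \cite[Chapter 4]{Jurdjevic}. If the drift of a control-affine system on a connected manifold has a dense set of Poisson stable points, and the drift and the control fields are bracket generating, then every point can be steered to every other. The recurrence hypothesis holds here because $\Phi^t$ preserves balls and Lebesgue measure.

By the support theorem, every stationary measure therefore has full support. Distinct ergodic stationary measures of a strong Feller semigroup have disjoint supports, so there is only one.
\end{proof}

\section{Galerkin Navier-Stokes}

Equation \eqref{eq:NS} has the form \eqref{eq:SDE}, \eqref{eq:FDT} on $H_N$, with $B(u,v)=-P_N(u\cdot\nabla v)$. Its linearization is
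\[
L_zv=-P_N(z\cdot\nabla v+v\cdot\nabla z).
\]
The operator $P_N\,z\cdot\nabla$ is skew-symmetric on $H_N$, so the symmetric part of $L_z$ is
\[
S_z=-P_N\mathcal E_zP_N,\qquad\mathcal E_z=\tfrac12(\nabla z+\nabla z^\top),
\]
where $\mathcal E_z$ acts by multiplication. Since $\mathcal E_z$ has mean zero, $\tr L_z=\tr S_z=0$. Thus \eqref{eq:B} holds. We write $\pi_k=I-k\otimes k/|k|^2$.

\subsection{Damping on the outermost modes}\label{sec:NSspan}

\begin{lemma}\label{lem:sumset}
Let $A$ be a nonnegative, even Fourier multiplier on $H_N$. Suppose that every undamped wavevector is a sum $q+q'$ of two linearly independent damped wavevectors with $|q|\ne|q'|$. Then \eqref{eq:span} holds.
\end{lemma}

\begin{proof}
Let $k=q+q'$ be such a sum. By polarization, the complexification of the space in \eqref{eq:span} contains
\[
\pi_k\big[(a\cdot q')a'+(a'\cdot q)a\big]e^{ik\cdot x}\qquad\text{for all }a\perp q,\ a'\perp q'.
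\]
Let $v\mapsto v^\perp$ denote a quarter turn in the plane of $q$ and $q'$, and let $\omega=q^\perp\cdot q'\neq0$. For $a=q^\perp$ and $a'=q'^\perp$ the bracket is $\omega(q'-q)^\perp$. This vector lies in the plane, and its product with $k^\perp$ is $\omega(|q'|^2-|q|^2)\ne0$. If $d=3$, take also $a=q^\perp$ and $a'$ normal to the plane, for which the bracket is $\omega a'$. Hence every divergence-free field with wavevector $k$ is obtained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}(ii)]
We check the hypothesis of Lemma~\ref{lem:sumset}. Let $0<|k|_\infty\le N-2$. By the symmetries of the cube we may assume that all $k_j\ge0$ and that $k_2\ge1$. For $r\in\{N-1,N\}$ put
\[
q=(N,\,k_2-r,\,k_3),\qquad q'=(k_1-N,\,r,\,0),
\]
omitting the last entry if $d=2$. Both vectors lie in the two outermost layers, and their sum is $k$. They are independent, because the determinant of their first two coordinates is $Nr-(r-k_2)(N-k_1)>0$. Finally, $|q|^2-|q'|^2$ is an affine function of $r$ with slope $-2k_2$, so it is nonzero for one of the two choices.

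Theorem~\ref{thm:thermal} now applies. In \eqref{eq:threshold} both $c_0$ and $\tr A$ are proportional to $\nu$, so the threshold is proportional to $\nu T$.
\end{proof}

For Remark~\ref{rem:sparse}, let $\ell=\lceil\sqrt N\rceil$ and damp the wavevectors in $\ell\Z^d\cup[-10\ell,10\ell]^d$. Given an undamped $k$, there is a cell of $\ell\Z^d$ inside $[-N,N]^d$ whose corners are all within $2\ell$ of $k$ in the sup norm. Some corner $q$ is not parallel to $k$. Then $q'=k-q$ is damped and $|q'|<8\ell\le|q|$, so Lemma~\ref{lem:sumset} applies.

\subsection{A fixed undamped range and arbitrary forcing}

The Taylor expansion used for Theorem~\ref{thm:thermal} is not uniform in $N$, because $\|L_z\|$ is of order $N$. However, the large part of $L_z$ is skew-symmetric, and it almost commutes with the strain away from the truncation. This gives a lower bound of the same order as $\tr A$.

\begin{proposition}\label{prop:strain}
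For every $M$ there are $t_0,c>0$ and $N_0$ such that for all $N\ge N_0$ and all $z\in\Nc$,
\[
\|A^{1/2}(U_{t_0}(z)-U_{t_0}(z)^{-\top})A^{1/2}\|_1\ge c\,\nu N^{d+2}.
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $M$, and $0\le t\le1$. The notation $O(\cdot)$ for operators refers to the operator norm. We use that $\dim H_N\le CN^d$.

The trajectory $z_t=\Phi^t(z)$ stays in the unit sphere of $H_M$, where all norms are equivalent. Hence $S_{z_t}=O(1)$ and $S_{z_t}=S_z+O(t)$. It follows that $U_t$ and $U_t^{-1}$ are $O(1)$, and
\begin{equation}\label{eq:UU}
U_t^\top U_t-I=2\int_0^tU_\tau^\top S_{z_\tau}U_\tau\,d\tau=O(t).
\end{equation}
In particular $D_t:=U_t-U_t^{-\top}=U_t^{-\top}(U_t^\top U_t-I)$ is $O(t)$.

Choose a smooth even function $\zeta:\R^d\to[0,1]$ that is supported in $\{\frac14\le|\xi|_\infty\le\frac34\}$ and equals $1$ on $\{\frac13\le|\xi|_\infty\le\frac23\}$. Let $\Lambda$ be the Fourier multiplier on $L^2$ vector fields with symbol $\Lambda(k)=\zeta(k/N)\pi_k$. Our test operator is
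\[
X=-\Lambda\mathcal E_z\Lambda .
\]
It is symmetric, $X=O(1)$, and $X=P_NXP_N$.

\textbf{Step 1} ($X$ is almost transported). Let $v=\sum_jv_je^{ij\cdot x}$ be a unit vector in $H_M$. The commutator $[v\cdot\nabla,\mathcal E_z]$ is multiplication by the bounded function $v\cdot\nabla\mathcal E_z$. Moreover,
\[
[v\cdot\nabla,\Lambda]\,ae^{ik\cdot x}=\sum_{|j|_\infty\le M}i(v_j\cdot k)\big(\Lambda(k)-\Lambda(k+j)\big)a\,e^{i(k+j)\cdot x}.
\]
The difference of symbols is $O(1/N)$, and it vanishes unless $|k|_\infty\le N+M$. So this commutator is also $O(1)$, and therefore $[v\cdot\nabla,X]=O(1)$. Since $L_v=-P_N\,v\cdot\nabla+O(1)$ on $H_N$,
\[
L_vX+XL_v^\top=-P_N[v\cdot\nabla,X]P_N+O(1)=O(1).
\]
The derivative of $U_t^{-1}XU_t^{-\top}$ is $-U_t^{-1}(L_{z_t}X+XL_{z_t}^\top)U_t^{-\top}$. We conclude that
\begin{equation}\label{eq:transport}
U_tXU_t^\top=X+O(t).
\end{equation}

\textbf{Step 2} ($X$ detects the strain). Write $\mathcal E_z=\sum_jE_je^{ij\cdot x}$, where $E_j=\frac i2(j\otimes\hat z_j+\hat z_j\otimes j)$ and $\hat z_j$ are the Fourier coefficients of $z$. Computing the trace in the Fourier basis gives
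\[
\tr(XS_z)=\sum_{k,j}\zeta\Big(\frac kN\Big)\zeta\Big(\frac{k+j}N\Big)\|\pi_{k+j}E_j\pi_k\|_{HS}^2 .
\]
All terms are nonnegative. Keep those with $k/N\in\Omega=\{\frac25<|\xi|_\infty<\frac35\}$ and use $\pi_{k+j}=\pi_k+O(1/N)$. Uniformly in $z$, as $N\to\infty$,
\[
N^{-d}\tr(XS_z)\ge\sum_j\int_\Omega\|\pi_\xi E_j\pi_\xi\|_{HS}^2\,d\xi-o(1).
\]
The sum on the right is a positive definite quadratic form in $z\in H_M$. Indeed, every $a\in\R^d$ is orthogonal to some $\xi\in\Omega$. If the form vanishes, then $a\cdot E_ja=i(a\cdot j)(a\cdot\hat z_j)=0$ for all $a$ and $j$, so $z=0$. Hence $\tr(XS_z)\ge c_1N^d$ for large $N$. By \eqref{eq:UU} and \eqref{eq:transport},
\begin{equation}\label{eq:lower}
\tr(XU_t^\top D_t)=2\int_0^t\tr(U_\tau XU_\tau^\top S_{z_\tau})\,d\tau\ge(2c_1t-Ct^2)N^d .
\end{equation}

\textbf{Step 3} (localization to the damped modes). Let $\Pi$ be the projection in $H_N$ onto the modes $|k|_\infty\ge N/4$, so that $X=\Pi X=X\Pi$. By \eqref{eq:transport}, $XU_t^\top=U_t^{-1}X+O(t)$. Using $D_t=O(t)$, we obtain
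\[
\tr(XU_t^\top D_t)=\tr(XU_t^\top D_t\Pi)\le\tr(U_t^{-1}X\,\Pi D_t\Pi)+Ct^2N^d\le C\|\Pi D_t\Pi\|_1+Ct^2N^d .
\]
Comparing with \eqref{eq:lower}, we can fix a small $t_0$ for which $\|\Pi D_{t_0}\Pi\|_1\ge cN^d$. If $N>4M$, then $A$ commutes with $\Pi$ and is at least $\nu N^2/16$ on its range. Therefore
\[
\|A^{1/2}D_{t_0}A^{1/2}\|_1\ge\frac{\nu N^2}{16}\|\Pi D_{t_0}\Pi\|_1,
\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}(i)]
Let $p=0$, or let $p=2$ if $Q=2TA+F$ is invertible. Suppose that no stationary measure has a finite moment of order $p$. We have $\tr A\le C\nu N^{d+2}$. So \eqref{eq:second} and Proposition~\ref{prop:strain} show that $b=\eps_p/(\nu TN^{d+2})$ satisfies $c^2\le4b(C+b)$. Hence $b\ge b_M$ for some $b_M>0$ depending only on $M$.

On the other hand $\|Q\|\le2d\nu TN^2+2\eps$, and thus $\eps_p\le3\eps+2d\nu TN^2$. If $c_M=b_M/4$ and $N$ is large, this is a contradiction. Uniqueness follows from Step 2 of the proof of Theorem~\ref{thm:thermal}, which uses only \eqref{eq:FDT} and \eqref{eq:span}.
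\end{proof}

\subsection{Non-existence in two dimensions and the energy flux}

\begin{proof}[Proof of Theorem~\ref{thm:NS}(iii)]
Let $\Gamma$ be the multiplier $(M+1)^2-|k|^2$. For $d=2$ the conservative dynamics preserves both energy and enstrophy, so it preserves $\brak{u,\Gamma u}_{L^2}$. Damped modes have $|k|\ge M+1$, so $\Gamma A\le0$. Since $\Gamma\ge1$ on the forced modes,
\[
\tr(\Gamma Q)=\tr(\Gamma F)+2T\tr(\Gamma A)\ge2\eps-C\nu TN^6 .
\]
The result follows from Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flux}]
By It\^o's formula and $P_KA=0$,
\[
\tfrac12|P_Ku_t|^2-\tfrac12|P_Ku_0|^2=-\int_0^t\brak{P_Ku_s,u_s\cdot\nabla u_s}_{L^2}\,ds+\tfrac t2\tr(P_KF)+\mathcal M_t,
\]
where $\mathcal M_t$ is a local martingale with quadratic variation at most $C\int_0^t|u_s|^2ds$. By stationarity, the left side divided by $t$ tends to zero in probability.

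On the event $\Omega_R=\{|u_0|\le R\}$, the energy estimate gives $\E[|u_s|^4\mathbf 1_{\Omega_R}]\le C_R(1+s^2)$. So $s^{-1}|u_s|^2\mathbf 1_{\Omega_R}$ is uniformly integrable for $s\ge1$. It tends to zero in probability, and hence in mean. Therefore $\E[\mathcal M_t^2\mathbf 1_{\Omega_R}]=o(t^2)$. Since $R$ is arbitrary, $\mathcal M_t/t\to0$ in probability.
\end{proof}

\section{Lorenz-96 with half of the modes undamped}

\begin{proof}[Proof of Theorem~\ref{thm:L96}(i)]
Let $z\in\Nc$. The even coordinates vanish along its trajectory. The equations for the odd coordinates then show that $z$ is an equilibrium, and those for the even coordinates give $z_jz_{j-2}=0$ for all odd $j$. Let $I=\{j:z_j\ne0\}$. For $j\in I$, the linearized equation $\dot y=L_zy$ gives
\begin{equation}\label{eq:L96lin}
\dot y_{j-1}=z_jy_{j-2},\qquad\dot y_{j-2}=-z_{j-4}y_{j-3},\qquad\dot y_{j-3}=z_{j-4}(y_{j-2}-y_{j-5}).
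\end{equation}
The site $j-1$ is damped. By Theorem~\ref{thm:unstable}, it suffices to find a solution for which some $y_{j-1}$, $j\in I$, is unbounded on $\R$.

\textbf{Case 1} (some $j\in I$ has $j-4\notin I$). Then $y_{j-2}$ is constant, and $y_{j-1}$ grows linearly if that constant is nonzero.

\textbf{Case 2} ($I-4=I$). No two elements of $I$ differ by $2$. Hence $n=4r$ for some integer $r$, and $I$ is a single residue class modulo $4$. The equations \eqref{eq:L96lin}, $j\in I$, form a closed system, and each of its solutions extends to a solution of $\dot y=L_zy$. For solutions proportional to $e^{st}$, the system reduces to
\[
s(s^2+z_{j-4}^2)\,y_{j-1}=z_jz_{j-4}^2\,y_{j-5},\qquad j\in I .
\]
This has a nonzero solution whenever $s$ is a root of
\[
P(s)=s^r\prod_{j\in I}(s^2+z_j^2)-\prod_{j\in I}z_j^3 .
\]
It remains to find a root off the imaginary axis.

Suppose there is none. Since $P$ is real and $P(0)\ne0$, we can write $P(s)=\prod_l(s^2+\omega_l^2)$ with all $\omega_l>0$. Then $r$ is even and the coefficient of $s^2$ is positive, which forces $r=2$. Put $\alpha=\prod_{j\in I}|z_j|$. Comparing coefficients gives
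\[
\omega_1^2\omega_2^2\omega_3^2=\alpha^3,\qquad\omega_1^2\omega_2^2+\omega_1^2\omega_3^2+\omega_2^2\omega_3^2=\alpha^2 .
\]
By the arithmetic-geometric mean inequality, the second sum is at least $3\alpha^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L96}(ii)]
For $n=6$ the conservative dynamics satisfies
\[
\tfrac d{dt}(x_3-x_0)=(x_4-x_1)(x_2+x_5),\qquad\tfrac d{dt}(x_2+x_5)=-(x_4-x_1)(x_3-x_0).
\]
It therefore preserves $x\cdot\Gamma x=(x_3-x_0)^2+(x_2+x_5)^2$. We have $\Gamma A=A\Gamma=0$ and $\tr(\Gamma Q)>0$, so Lemma~\ref{lem:obstruction} applies.
\end{proof}

\appendix
\section{Two basic estimates}

The first lemma is Nash's bound \cite{Nash}, which depends on the drift only through its divergence.

\begin{lemma}\label{lem:Nash}
Suppose that $Q\ge\gamma I$ with $\gamma>0$, and that $\tr A\le a$. Then every stationary measure of \eqref{eq:SDE} has a density bounded by a constant $C(n,\gamma,a)$.
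\end{lemma}

\begin{proof}
Replace $B(x,x)$ by $\chi(|x|/R)B(x,x)$, which is still divergence free by \eqref{eq:B}. The new drift has bounded derivatives and divergence $-\tr A$. Solutions $f_t$ of the forward or the backward Kolmogorov equation with nonnegative data in $C_c^\infty$ satisfy
\[
\|f_t\|_{L^1}\le e^{at}\|f_0\|_{L^1},\qquad\tfrac d{dt}\|f_t\|_{L^2}^2\le-\gamma\|\nabla f_t\|_{L^2}^2+a\|f_t\|_{L^2}^2 .
\]
Nash's inequality $\|f\|_{L^2}^{2+4/n}\le C\|\nabla f\|_{L^2}^2\|f\|_{L^1}^{4/n}$ then gives $\|f_{1/2}\|_{L^2}\le C\|f_0\|_{L^1}$ for both equations. By duality and the semigroup property, the transition density at time one is bounded by $C(n,\gamma,a)$, uniformly in $R$.

The modified and the original process agree until they leave the ball of radius $R$. Letting $R\to\infty$ gives $\Pt_1\mathbf 1_E\le C|E|$ for all Borel sets $E$. Integrating against the stationary measure completes the proof.
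\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $\Gamma$ be a symmetric matrix with $\Gamma A=A\Gamma\le0$ and $x\cdot\Gamma B(x,x)\equiv0$. If $\tr(\Gamma Q)>0$, then \eqref{eq:SDE} has no stationary measure.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is stationary, and let $\chi_R=\chi(|x|^2/R)$. The function $\phi_R(x)=\int_0^{|x|^2}\chi(r/R)\,dr$ is constant outside a ball, and $\Lc\phi_R\le\chi_R(\tr Q-2x\cdot Ax)$ because $\chi'\le0$. Integrating against $\mu$ and letting $R\to\infty$ shows that $x\cdot Ax\in L^1(d\mu)$.

Now let $h(x)=x\cdot\Gamma x$. Then $\Lc h=\tr(\Gamma Q)-2x\cdot\Gamma Ax\ge\tr(\Gamma Q)$. Since $\chi_R$ is radial,
\[
\Lc(\chi_Rh)\ge\chi_R\tr(\Gamma Q)-C(1+x\cdot Ax)\mathbf 1_{\{|x|^2\ge R\}} .
\]
The left side has mean zero under $\mu$. Letting $R\to\infty$ gives $\tr(\Gamma Q)\le0$, a contradiction.
\end{proof}

\phantomsection
\end{document}
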